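\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[IDS on manifolds via eigenvalue sums]{Integrated density of states
on amenable covering manifolds via eigenvalue sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peyerimhoff and Veseli\'c proved that ergodic random Schr\"odinger operators
on an amenable universal covering of a compact manifold have a non-random
integrated density of states. We give an elementary proof, in which Bessel's
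inequality and convexity replace heat kernels and Laplace transforms. A short
proof of the required ergodic theorem is included.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

An electron in a disordered solid is commonly modelled by a Schr\"odinger
operator $H^\omega=\Delta+V^\omega$ on $\RR^3$ with a random potential. If
the electron is confined to a cube, its energy levels become discrete. One
can then count the levels below a given energy and divide by the volume. For
an ergodic potential this quotient has a limit as the cube grows, and the
limit is the same for almost all samples of the material. It is called the
integrated density of states (IDS). The Euclidean theory goes back to Pastur
and \v Subin; see \cite{PF-92,Ve-03} for accounts and references.

Peyerimhoff and Veseli\'c \cite{PV-02} established the existence of the IDS
on Riemannian coverings with an amenable group of deck transformations, after
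Adachi and Sunada \cite{AS-93} had treated periodic operators. The purpose of
this article is to give a simpler proof of the theorem of \cite{PV-02}. It
concerns the following operators.

\begin{dfn}\label{setting}
Let $M=X/\Gamma$ be a compact Riemannian manifold with universal covering
$X$, and let $\Delta\ge0$ be the Laplacian of $X$. Suppose that $\Gamma$ acts
ergodically on a probability space $(\Omega,\mathcal A,\PP)$ by measure
preserving maps $T_\gamma$. If $V\colon\Omega\times X\to\RR$ is bounded and
jointly measurable, and
\begin{equation}\label{comp}
V^{T_\gamma\omega}(x)=V^\omega(\gamma^{-1}x)
\qquad(\gamma\in\Gamma,\ \omega\in\Omega,\ x\in X),
\end{equation}
we call $\{H^\omega=\Delta+V^\omega\}$ an {\em ergodic random family of
Schr\"odinger operators}.
\end{dfn}

In \cite{PV-02} the derivatives of $V^\omega$ up to order $\frac12\dim X+2$
are assumed to be uniformly bounded as well. We do not need this.

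We write $|\cdot|$ for volume in $X$ and for cardinality in $\Gamma$. For a
non-empty bounded open set $D\subset X$, let $H^\omega_D$ be the Dirichlet
restriction of $H^\omega$ to $D$. By Rellich's theorem it has an orthonormal
basis of eigenfunctions, with eigenvalues
$\lambda_1(H_D^\omega)\le\lambda_2(H_D^\omega)\le\dots\to\infty$. Put
\[
N^\omega_D(\lambda)=\frac{\#\{i\mid\lambda_i(H^\omega_D)<\lambda\}}{|D|}.
\]
This is a {\em distribution function}: it is non-negative, non-decreasing and
left-continuous.

Let $\partial_hW=\{x\in X\mid d(x,\partial W)\le h\}$. A sequence of open
sets $D_n$ is an {\em approximation} of a sequence of open sets $W_n$ if
$D_n\triangle W_n\subset\partial_hW_n$ for some $h>0$ independent of $n$. The
sequence $\{W_n\}$ has {\em property} {\bf (P)} if
\[
|\partial_rW_n|/|W_n|\longrightarrow0\qquad\text{for every }r>0 .
\]
We begin with a special case which needs no further terminology.

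\begin{thm}[Peyerimhoff--Veseli\'c]\label{main0}
Let $\{H^\omega\}$ be as in Definition \ref{setting}, with $\Gamma$ of
polynomial growth. There is a non-random distribution function $N$ for which
the following holds. If non-empty open sets $D_n$ approximate an increasing
sequence of balls $B_{r_n}(p)$ with property {\bf (P)}, then almost surely
$N^\omega_{D_n}(\lambda)\to N(\lambda)$ at every continuity point $\lambda$
of $N$.
\end{thm}

For general amenable groups, balls are replaced by {\em admissible
sequences}, which are defined in Section 2. By Proposition \ref{balls},
Theorem \ref{main0} is contained in the following main theorem.

\begin{thm}[Peyerimhoff--Veseli\'c]\label{main}
Let $\{H^\omega\}$ be as in Definition \ref{setting}, with $\Gamma$ amenable.
There is a non-random distribution function $N$ for which the following
holds. If $\{D_n\}$ is any admissible sequence, then almost surely
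\[
\lim_{n\to\infty}N^\omega_{D_n}(\lambda)=N(\lambda)
\]
at every continuity point $\lambda$ of $N$.
\end{thm}

The earlier proofs known to us use the heat equation. In \cite{PV-02}, the
heat kernel is bounded by means of the Feynman--Kac formula. It is compared
with the Dirichlet heat kernel by the maximum principle, finite propagation
speed and Sobolev estimates. Lindenstrauss' ergodic theorem and the
Pastur--\v Subin lemma on Laplace transforms then give the result. Lenz,
Peyerimhoff and Veseli\'c \cite{LPV-04} extended the theorem to singular
potentials and random metrics, using the Li--Yau estimates; see also
\cite{Ve-03}. In Euclidean space one may instead use Dirichlet--Neumann
bracketing \cite{KM-82}, which relies on tilings by cubes and a superadditive
ergodic theorem.

We work with the finite sums, or {\em Riesz means},
\[
R^\omega_D(\lambda)=\sum_i\bigl(\lambda-\lambda_i(H^\omega_D)\bigr)_+ .
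\]
They can be bracketed by {\em overlapping} sets. Bessel's inequality bounds
$R^\omega_D$ from both sides by sums of $R^\omega_{\gamma U}$ over the
translates of one fixed set $U$, with Dirichlet conditions in both bounds
(Section 3). These sums are ordinary ergodic sums, and the two bounds are
close if $U$ has a small boundary relative to its volume. Hence
$R^\omega_{D_n}/|D_n|$ converges. By convexity so does its left derivative,
which is $N^\omega_{D_n}$ (Section 4). From spectral theory the proof needs
only Rellich's theorem and the min-max principle. The operator on the whole
of $X$ does not occur in it.

The individual devices have the following origins. Lemma \ref{trial} is a
case of the averaged variational principle of Harrell and Stubbe
\cite{HS-14}, see \cite[Thm.~2.1]{EHIS-17}, which grew out of work of
Kr\"oger and of coherent state methods. Our cut-off argument is a crude form
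of IMS localization \cite[Section 3.1]{CFKS-87}. Averaging over all positions
of a fixed cell is familiar from Coulomb systems \cite{GS-95}, and Blanc and
Lewin \cite{BL-12} combine it with the ergodic theorem. On amenable groups,
multiple covers take the place of tilings in the derivation of the infimum
rule for entropy from Shearer's inequality \cite[Prop.~3.3]{DFR-15}. What we
add is the two-sided estimate of Proposition \ref{bracket} and the resulting
proof of Theorem \ref{main}.

\section{Admissible sequences and ergodic theorem}

Fix a bounded Borel set $\FF\subset X$ with non-empty interior whose
translates $\gamma\FF$ partition $X$. The polyhedral fundamental domain of
\cite{PV-02} is such a set once its boundary points are suitably assigned,
which does not change its closure. A bounded set meets only finitely many
translates of $\FF$. For finite $I\subset\Gamma$ let
$\phi(I)=\inter(\overline{I\FF})$.

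\begin{dfn}\label{adm}
A {\em tempered F{\o}lner sequence} is an increasing sequence of non-empty
finite sets $I_n\subset\Gamma$ such that, for some constant $C$,
\begin{align}
|I_n\triangle I_n\gamma|&=o(|I_n|)&&\text{for every }\gamma\in\Gamma,
\label{folner}\\
|I_{n+1}I_n^{-1}|&\le C\,|I_{n+1}|&&\text{for every }n.\label{temp}
\end{align}
A sequence of non-empty bounded open sets $D_n\subset X$ is {\em admissible}
if there are a tempered F{\o}lner sequence $\{I_n\}$ and bounded open sets
$W_n$ such that both $\{D_n\}$ and $\{\phi(I_n)\}$ are approximations of
$\{W_n\}$, and either
\begin{itemize}
\item[a)] $W_n=\phi(I_n)$ for all $n$, or
\item[b)] $\{W_n\}$ has property {\bf (P)}.
\end{itemize}
\end{dfn}

The definition in \cite{PV-02} asks in addition that $D_n$ have smooth
boundary and that $W_n=D_n$ in case b). So every sequence which is admissible
there is admissible here.

The first lemma reduces sums over translates of a fixed set to sums over
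$I_n$.

\begin{lem}\label{count}
Let $\{D_n\}$ be admissible, let $U\subset X$ be non-empty and bounded, and put
\[
J_n^-=\{\gamma\mid\gamma U\subset D_n\},\qquad
J_n^+=\{\gamma\mid\gamma U\cap D_n\neq\emptyset\}.
\]
Then $|J_n^\pm\triangle I_n|=o(|I_n|)$ and $|D_n|/|I_n|\to|\FF|$.
\end{lem}

\begin{proof}
Choose an open ball $B\supset U\cup\FF$ and let
$Z_n=\{\gamma\mid\gamma B\cap\partial_hW_n\ne\emptyset\}$, where $h$ serves
for both approximations. If $\gamma\notin Z_n$, the connected set $\gamma B$
is contained in all three sets $W_n$, $D_n$, $\phi(I_n)$, or is disjoint from
all three. By looking at the interior of $\gamma\FF$ we see that the former
happens exactly when $\gamma\in I_n$. Hence
$J_n^\pm\triangle I_n\subset Z_n$, and $|D_n|$ and $|W_n|$ differ from
$|I_n||\FF|$ by at most $|Z_n||\FF|$. It remains to show $|Z_n|=o(|I_n|)$.

In case a), choose a finite set $L\subset\Gamma$ such that $L\FF$ contains
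the $(h+1)$-neighbourhood of $B$. For $\gamma\in Z_n$ the set $\gamma L\FF$
is a neighbourhood of a point of $\partial\phi(I_n)$, so it meets both
$I_n\FF$ and its complement. Thus
$Z_n\subset\bigcup_{s,t\in L}(I_ns^{-1}\setminus I_nt^{-1})$, and
\eqref{folner} applies.

In case b), the inclusion $Z_n\FF\subset\partial_{h+\diam B}W_n$ gives
$|Z_n|=o(|W_n|)$. This suffices, as $|W_n|\le(|I_n|+|Z_n|)|\FF|$.
\end{proof}

The formula $(\pi_\gamma f)(\omega)=f(T_{\gamma^{-1}}\omega)$ defines a
unitary representation of $\Gamma$ on $L^2(\Omega)$ which preserves
positivity and the expectation $\EE$. The next theorem is due to Shulman (see
\cite{Tem-92}), and Lindenstrauss \cite{Lin-01} extended it to $L^1$. We need
only the $L^2$ case, which yields to the classical $TT^*$ method. A recent
account of such duality arguments is \cite{LMWW-26}.

\begin{thm}\label{erg}
Let $\{I_n\}$ be a tempered F{\o}lner sequence and
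$\Pi_n=|I_n|^{-1}\sum_{\gamma\in I_n}\pi_\gamma$. Then $\Pi_nf\to\EE f$
almost surely, for every $f\in L^2(\Omega)$.
\end{thm}

\begin{proof}
We first show that, for $\alpha>0$,
\begin{equation}\label{max}
\PP\bigl(\sup\nolimits_n|\Pi_nf|>\alpha\bigr)\le(1+2C)\,\|f\|^2/\alpha^2 .
\end{equation}
We may assume $f\ge0$. Let $\chi_k$ be the indicator of the event that $k$ is
the first index with $\Pi_kf>\alpha$. Fix $m$ and put
$p=\sum_{k\le m}\EE\chi_k$ and $w=\sum_{k\le m}\Pi_k^*\chi_k$. For $n<k$,
\[
\Pi_n\Pi_k^*\chi_k
=\frac1{|I_n|}\sum_{\gamma\in I_n}\frac1{|I_k|}
 \sum_{\sigma\in\gamma I_k^{-1}}\pi_\sigma\chi_k
\le\frac1{|I_k|}\sum_{\sigma\in I_{k-1}I_k^{-1}}\pi_\sigma\chi_k .
\]
The right side does not depend on $n$. Its expectation is at most
$C\,\EE\chi_k$ by \eqref{temp}, because
$|I_{k-1}I_k^{-1}|=|I_kI_{k-1}^{-1}|$. Since $\sum_n\chi_n\le1$, we get
\[
\|w\|^2=\sum_{k\le m}\|\Pi_k^*\chi_k\|^2
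+2\sum_{n<k\le m}\la\chi_n,\Pi_n\Pi_k^*\chi_k\ra\le(1+2C)\,p .
\]
Therefore $\alpha p\le\la f,w\ra\le\|f\|\sqrt{(1+2C)p}$, and \eqref{max}
follows as $m\to\infty$.

Let $Y$ be the span of the functions $\pi_\gamma b-b$ with $b$ bounded. By
\eqref{folner}, $\Pi_ny\to0$ almost surely for $y\in Y$. A function
orthogonal to $Y$ is invariant, hence constant, so $f-\EE f\in\overline Y$.
Applying \eqref{max} to $f-\EE f-y$ and letting $y\in Y$ tend to $f-\EE f$,
we obtain $\PP(\limsup_n|\Pi_nf-\EE f|>\alpha)=0$ for every $\alpha>0$.
\end{proof}

The last result of this section is needed only to deduce Theorem \ref{main0}
from Theorem \ref{main}.

\begin{prp}\label{balls}
The sequences $\{D_n\}$ in Theorem \ref{main0} are admissible.
\end{prp}

\begin{proof}
Put $W_n=B_{r_n}(p)$, $I_n=\{\gamma\mid\gamma p\in W_n\}$ and
$c=\sup_{x\in\FF}d(x,p)$. If $x\in\gamma\FF\setminus\partial_cW_n$, then
$x\in W_n$ exactly when $\gamma\in I_n$. So $I_n\FF$ and $W_n$ agree outside
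the closed set $\partial_cW_n\supset\partial W_n$, and hence so do
$\phi(I_n)$ and $W_n$. If $\eta\in I_n\triangle I_n\gamma$, exactly one of
$\eta p$ and $\eta\gamma^{-1}p$ lies in $W_n$, whence
$\eta\FF\subset\partial_{c+d(p,\gamma p)}W_n$. Thus {\bf (P)} gives
$|I_n||\FF|/|W_n|\to1$ and \eqref{folner}. By the theorems of Gromov, Bass
and Milnor \cite{Gro-81,Ba-72,Mil-68}, there is a $k$ such that
$r^{-k}\,\#\{\gamma\mid d(p,\gamma p)<r\}$ lies between two positive
constants for $r\ge r_1$. This yields \eqref{temp}, since
$d(p,\gamma p)<2r_{n+1}$ for $\gamma\in I_{n+1}I_n^{-1}$.
\end{proof}

\section{Eigenvalue sum estimates}

Adding a constant to $V$ only translates the counting functions, so from now
on we assume $V\ge0$. In this section $\omega$ is fixed and omitted.
Functions are real-valued and are extended by zero to $X$. The quadratic form
of $H_D$ is the restriction to $H^1_0(D)$ of
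\[
q(u)=\int_X\bigl(|\nabla u|^2+Vu^2\bigr).
\]

\begin{lem}\label{trial}
Suppose that finitely many functions $v_j\in H^1_0(D)$ satisfy
$\sum_j\la v_j,f\ra^2\le m\|f\|^2$ for all $f\in L^2(D)$. Then
\[
\sum_j\bigl(\lambda\|v_j\|^2-q(v_j)\bigr)\le m\,R_D(\lambda)
\qquad(\lambda\in\RR).
\]
\end{lem}

\begin{proof}
In an orthonormal eigenbasis $\{e_i\}$ of $H_D$, the left side equals
$\sum_i(\lambda-\lambda_i(H_D))\sum_j\la v_j,e_i\ra^2$. Each inner sum lies
in $[0,m]$.
\end{proof}

Fix a finite set $S\subset\Gamma$ with $\{x\mid d(x,\FF)<2\}\subset S\FF$. It
contains the identity $e$. For non-empty finite $K\subset\Gamma$ let
\[
U_K=\{x\in X\mid d(x,K\FF)<2\},\qquad \delta_K=|KS\setminus K|/|K| .
\]
Then $K\FF\subset U_K\subset KS\FF$. Overlaps of translates are counted by
the identity
\begin{equation}\label{cover}
\sum_{\gamma\in\Gamma}\chi_{\gamma J\FF}\equiv|J|
\qquad(J\subset\Gamma\text{ finite}),
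\end{equation}
which holds because a point of $\eta\FF$ lies in $\gamma J\FF$ exactly when
$\gamma\in\eta J^{-1}$.

\begin{prp}[Bracketing by overlapping sets]\label{bracket}
Let $U=U_K$, $\lambda\in\RR$ and $\mu=\lambda+2\delta_K(\lambda+1)$. For
every non-empty bounded open set $D$,
\[
\frac1{|KS|}\sum_{\gamma:\ \gamma U\subset D}R_{\gamma U}(\lambda)
\ \le\ R_D(\lambda)\ \le\
\frac1{|K|}\sum_{\gamma:\ \gamma U\cap D\ne\emptyset}R_{\gamma U}(\mu).
\]
\end{prp}

\begin{proof}
{\em Lower bound.} For each $\gamma$ with $\gamma U\subset D$, take the
members of an orthonormal eigenbasis of $H_{\gamma U}$ with eigenvalue below
$\lambda$. Together they form a finite family $v_j\in H^1_0(D)$. Bessel's
inequality and \eqref{cover} give
\[
\sum_j\la v_j,f\ra^2\le\sum_\gamma\int_{\gamma U}f^2\le|KS|\,\|f\|^2 .
\]
Now apply Lemma \ref{trial} with $m=|KS|$.

{\em Upper bound.} We may assume $\lambda>0$, since otherwise
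$R_D(\lambda)=0$. The function $g_\gamma(x)=(1-d(x,\gamma K\FF))_+$ is
$1$-Lipschitz and has compact support in $\gamma U$. Let $u\in H^1(X)$ with
$\|u\|=1$ and $q(u)\le\lambda$. Then $g_\gamma u\in H^1_0(\gamma U)$. Almost
everywhere, the integrand of $q(g_\gamma u)$ equals that of $q(u)$ on
$\gamma K\FF$, is at most $2(|\nabla u|^2+Vu^2+u^2)$ on
$\gamma(KS\setminus K)\FF$, and vanishes elsewhere. By \eqref{cover},
\[
\sum_\gamma\|g_\gamma u\|^2\ge|K|,\qquad
\sum_\gamma q(g_\gamma u)\le|K|\,q(u)+2\,|KS\setminus K|\,(\lambda+1).
\]
By the choice of $\mu$ this implies
\begin{equation}\label{loc}
|K|\,\bigl(\lambda-q(u)\bigr)\le
\sum_\gamma\bigl(\mu\|g_\gamma u\|^2-q(g_\gamma u)\bigr).
\end{equation}
Sum \eqref{loc} over the members $u_j$ of an orthonormal eigenbasis of $H_D$
with eigenvalue below $\lambda$. The left side becomes $|K|R_D(\lambda)$. On
the right, only those $\gamma$ with $\gamma U\cap D\neq\emptyset$ contribute.
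For each of them Bessel's inequality gives
$\sum_j\la g_\gamma u_j,f\ra^2\le\|g_\gamma f\|^2\le\|f\|^2$. By Lemma
\ref{trial}, applied on $\gamma U$ with $m=1$, its contribution is at most
$R_{\gamma U}(\mu)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
{\em Definition of $N$.} Let $U$ be non-empty, bounded and open. By the
min-max principle and the separability of $H^1_0(U)$, each
$\lambda_i(H^\omega_U)$ is a countable infimum of countable suprema of
quotients $q^\omega(v)/\|v\|^2$ with non-random $v$. Hence
$R^\omega_U(\lambda)$ is measurable in $\omega$. Again by min-max, it is
bounded by its value for $V=0$. Moreover, \eqref{comp} gives
\begin{equation}\label{equi}
R_{\gamma U}(\lambda)=\pi_\gamma R_U(\lambda).
\end{equation}
We define
\begin{equation}\label{defR}
\rho_K(\lambda)=\frac{\EE\,R_{U_K}(\lambda)}{|KS|\,|\FF|},\qquad
\rho(\lambda)=\sup_K\rho_K(\lambda),
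\end{equation}
where $K$ runs through the non-empty finite subsets of $\Gamma$. To see that
$\rho$ is finite, use the upper bound of Proposition \ref{bracket} with
$U=U_{\{e\}}$ and $D=U_K$. The sum has at most $|KS||S|$ terms, so
$\rho_K(\lambda)\le|S|\,\EE R_U(\mu)/|\FF|$, which does not depend on $K$.

As a finite supremum of convex non-decreasing functions on $\RR$, the
function $\rho$ is convex, non-decreasing and continuous. Its left derivative
$N$ is therefore a distribution function. It depends neither on $\omega$ nor
on a choice of admissible sequence.

{\em Convergence of the eigenvalue sums.} Let $\{D_n\}$ be admissible and put
$F_n^\omega=R^\omega_{D_n}/|D_n|$. Fix $K$ and $\lambda$, and let $U=U_K$.
Since $R_U(\lambda)$ is a bounded random variable, Lemma \ref{count},
\eqref{equi} and Theorem \ref{erg} show that almost surely
\[
\frac1{|D_n|}\sum_{\gamma\in J_n^\pm}R_{\gamma U}(\lambda)
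=\frac{\Pi_nR_U(\lambda)}{|\FF|}+o(1)
\longrightarrow\frac{\EE\,R_U(\lambda)}{|\FF|}.
\]
The same holds with $\mu$ in place of $\lambda$. By Proposition
\ref{bracket}, almost surely
\[
\rho_K(\lambda)\le\liminf_nF_n^\omega(\lambda)\le\limsup_nF_n^\omega(\lambda)
\le(1+\delta_K)\,\rho\bigl(\lambda+2\delta_K(\lambda+1)\bigr).
\]
Outside a single null set this holds for all $K$ and all rational $\lambda$.
Fix $\omega$ outside this set. On the left take the supremum over $K$. On the
right take $K=I_m$ and let $m\to\infty$, so that $\delta_K\to0$ by
\eqref{folner}. We obtain $F_n^\omega(\lambda)\to\rho(\lambda)$ for rational
$\lambda$. This extends to all real $\lambda$, because the $F^\omega_n$ are
monotone and $\rho$ is continuous.

{\em Convergence of the counting functions.} We have
$F_n^\omega(\lambda)=\int_{-\infty}^\lambda N^\omega_{D_n}(s)\,ds$ with a
non-decreasing integrand. Hence, for $t>0$,
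\[
\frac{F_n^\omega(\lambda)-F_n^\omega(\lambda-t)}t\le N^\omega_{D_n}(\lambda)
\le\frac{F_n^\omega(\lambda+t)-F_n^\omega(\lambda)}t .
\]
Letting $n\to\infty$ and using the convexity of $\rho$, we find
\[
N(\lambda-t)\le\liminf_nN^\omega_{D_n}(\lambda)
\le\limsup_nN^\omega_{D_n}(\lambda)\le N(\lambda+t).
\]
At a continuity point $\lambda$ of $N$, let $t\to0$. This proves the theorem.
\end{proof}

\section{Discussion}

The proof describes the IDS by the variational formula \eqref{defR}, which
involves only Dirichlet problems on bounded sets. The heat kernel proofs
\cite{PV-02,LPV-04} lead instead to the formulas
\begin{equation}\label{trace}
N(\lambda)=\tau\bigl(\chi_{(-\infty,\lambda)}(H)\bigr),\qquad
\int e^{-t\lambda}\,dN(\lambda)=\tau(e^{-tH}),
\end{equation}
where $\tau(A)=|\FF|^{-1}\,\EE\Tr(\chi_\FF A^\omega\chi_\FF)\in[0,\infty]$
for $A^\omega\ge0$. These are not part of Theorem \ref{main}, but they too
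follow from \eqref{loc}, as we now show.

Bounded Borel functions of $H^\omega$ and of $H^\omega_U$ are weakly
measurable in $\omega$ \cite[Section 3]{LPV-04}. Call a measurable family of
bounded operators $A^\omega$ on $L^2(X)$ {\em equivariant} if translation by
$\gamma$ conjugates $A^\omega$ into $A^{T_\gamma\omega}$. For such a family,
$\EE\|\chi_{\gamma\FF}A\chi_\FF\|_{\rm HS}^2
=\EE\|\chi_\FF A\chi_{\gamma^{-1}\FF}\|_{\rm HS}^2$, and summing over
$\gamma$ gives $\tau(A^*A)=\tau(AA^*)$.

We claim that $\rho(\lambda)=\tau((\lambda-H)_+)$. Both sides vanish for
$\lambda\le0$, so let $\lambda>0$ and use the notation of Proposition
\ref{bracket} and its proof. Every normalized eigenfunction $u$ of $H_U$
satisfies $\lambda-q(u)\le\la u,(\lambda-H)_+u\ra$. Hence
$R_U(\lambda)\le\Tr(\chi_{KS\FF}(\lambda-H)_+\chi_{KS\FF})$, and taking
expectations gives $\rho_K(\lambda)\le\tau((\lambda-H)_+)$. For the converse,
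consider the equivariant families
\[
P=\chi_{(-\infty,\lambda)}(H),\qquad
G=\frac1{|K|}\sum_\gamma g_\gamma\,(\mu-H_{\gamma U})_+\,g_\gamma .
\]
By \eqref{cover}, $G$ is bounded. Applying \eqref{loc} to unit vectors in the
range of $P$ gives $(\lambda-H)_+\le PGP$. Therefore
\begin{align*}
\tau((\lambda-H)_+)&\le\tau(PGP)=\tau(G^{1/2}PG^{1/2})\le\tau(G)\\
&=\frac{\EE\Tr\bigl(g_e(\mu-H_U)_+g_e\bigr)}{|K|\,|\FF|}
\le(1+\delta_K)\,\rho(\mu).
\end{align*}
As $\Gamma$ is amenable, $\delta_K$ can be made arbitrarily small, and the
claim follows. Thus the Borel measure $\nu(B)=\tau(\chi_B(H))$ satisfies
$\int(\lambda-s)_+\,d\nu(s)=\rho(\lambda)$. Taking left derivatives gives
$\nu((-\infty,\lambda))=N(\lambda)$, and both formulas \eqref{trace} follow.

Dirichlet conditions enter the argument through extension by zero, so it says
nothing about Neumann restrictions. We have also left aside the random
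metrics of \cite{LPV-04} and the question of convergence at the jumps of $N$.

\end{document}
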